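\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\coT}{{\mathrm{co}T}}
\newcommand{\ldual}[1]{{}^{\vee}\!#1}
\newcommand{\rdual}[1]{{#1}^{\vee}}

\begin{document}
\title{Hopf monads without exactness}
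\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hopf modules and integrals for a Hopf monad $T$ on an abelian autonomous category, without assuming that $T$ preserves coinvariants. We prove that the universal integrals of $T$ take values in auto-equivalences if and only if $T$ is conservative. On a tensor category, we prove that all Hopf modules decompose as soon as $\dim\End(P^{\otimes n})<n!$ for some $n$, where $P$ is the kernel of the counit $T(\un)\to\un$. Hence the adjoints of a dominant tensor functor into a tensor category of moderate growth are exact whenever they exist. The bound is optimal: we construct a conservative Hopf monad with $\dim\End(P^{\otimes n})=n!$ for all $n$ which has a non-zero Hopf module without coinvariants.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

In 1969, Larson and Sweedler \cite{LS} showed that a Hopf module over a Hopf algebra is freely generated by its coinvariants, and deduced that the integrals of a finite-dimensional Hopf algebra form a line. Both results were carried over to Hopf algebras in braided categories (see \cite{BKLT}), and then by Brugui\`eres and Virelizier \cite{BV} to Hopf monads, for which no braiding is required.

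Let us recall what they become for a Hopf monad $T$ on an autonomous category~$\cc$. A Hopf $T$-module $M$ with coinvariant part $M^\coT$ comes with a morphism
\[
\theta_M\co T(M^\coT)\to M,
\]
which is invertible \emph{provided $T$ preserves the equalizer defining $M^\coT$} \cite[Theorem 4.5]{BV}. Assume that all coinvariant parts exist and are preserved, and that $T$ is conservative. Then the category of Hopf modules is equivalent to $\cc$ \cite[Theorem 4.6]{BV}, and the universal integrals $T\to I_l$ and $T\to I_r$ take values in auto-equivalences of~$\cc$ \cite[Theorem 5.3]{BV}.

For a Hopf algebra, the coinvariant part is the image of an idempotent, so its preservation is automatic. For a Hopf monad it is a hypothesis, and it remains one in the generalizations due to Brugui\`eres, Lack and Virelizier \cite[Theorem 6.11]{BLV} and to Aguiar and Chase \cite{AC}. The former shows that it is necessary for the equivalence with $\cc$, but does not say when it holds. In the language of tensor functors it appears as the exactness of an adjoint, which is assumed in \cite{BN} in order to describe a dominant tensor functor by a central algebra. This exactness is automatic for finite tensor categories, by a theorem of Etingof and Ostrik \cite[Theorem 2.5]{EO}. For infinite-dimensional Hopf algebras, related freeness theorems are due to Schneider \cite{Sch} and Skryabin \cite{Skr}.

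Is the hypothesis needed when $\cc$ is abelian? The aim of this paper is to answer this question. The answer is not the same for integrals and for Hopf modules.

For integrals, it is not needed. On any abelian autonomous category, $I_l$ and $I_r$ are auto-equivalences if and only if $T$ is conservative (Theorem~\ref{thm-int}). In that case taking coinvariants is exact, and $\cc$ is the quotient of the category of Hopf modules by the subcategory of those without coinvariants.

For Hopf modules, the answer depends on growth. Let $\cc$ be a tensor category and $P$ be the kernel of $T_0\co T(\un)\to\un$. If
\[
\dim\End(P^{\otimes n})<n!\quad\text{for some } n,
\]
then $\theta_M$ is invertible for every Hopf module $M$, whether or not $T$ is conservative (Theorem~\ref{thm-dec}). This covers every Hopf monad on a tensor category of moderate growth.

One would like to drop the growth condition too, but this is impossible. We construct a conservative Hopf monad on a symmetric tensor category with objects of finite length, such that $\dim\End(P^{\otimes n})=n!$ for all $n$ and some non-zero Hopf module has no coinvariants (Theorem~\ref{thm-exa}). So the bound is optimal, and Theorem~\ref{thm-int} applies to Hopf monads which \cite[Theorem 5.3]{BV} does not reach. A variant of the construction has $I_l(\un)=0$. We do not consider non-abelian categories, to which the theorems of \cite{BV} also apply.

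Two ideas are borrowed from recent work. Firstly, Etingof and Penneys \cite{EP} proved rigidity of certain objects of a braided category by showing that otherwise $n!$ braids would be linearly independent; McRae \cite{McR} extends this to pivotal braided r-categories with simple unit. We follow the same strategy. However, what we must prove is the simplicity of an algebra, and we obtain independence from a braided form of Dedekind's lemma on characters. Secondly, we make diagram categories abelian by means of a $t$-structure on their homotopy categories, as Flake and Gruber \cite{FG} do for triangular categories in the sense of Sam and Snowden \cite{SS}. Our example was suggested by the non-unital idempotent algebras in the Delannoy category of \cite{HSS}. A similar contrast between moderate and superexponential growth, for simple and semisimple commutative algebras in symmetric tensor categories, was found by Coulembier and Sherman \cite{CS}.

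Here is the plan. In Section~\ref{sect-alg}, we review Hopf modules and express them as modules over a central algebra. In Section~\ref{sect-ideal}, we introduce an ideal of this algebra which controls their decomposition. Section~\ref{sect-int} deals with integrals, and Section~\ref{sect-dec} with the decomposition theorem. The examples are constructed in Section~\ref{sect-exa}.

\subsection*{Conventions and notations}
We follow \cite{BV}, whose statements are quoted with the numbering of the arXiv version of April 2006. Associativity constraints are suppressed. The left and right duals of $X$ are $\ldual{X}$ and $\rdual{X}$, with $\lev_X\co\ldual{X}\otimes X\to\un$ and $\lcoev_X\co\un\to X\otimes\ldual{X}$. For an endofunctor $K$, we set ${}^!K(X)=\ldual{K(\rdual{X})}$ and $K^!(X)=\rdual{K(\ldual{X})}$. In an abelian autonomous category, $\otimes$ and the dual functors are exact.

A \emph{tensor category} over a field $\kk$ is a $\kk$-linear abelian autonomous category with bilinear tensor product and simple unit object. No finiteness is assumed. A \emph{tensor functor} is a $\kk$-linear exact strong monoidal functor. It is faithful, because the evaluation of a non-zero object is an epimorphism.

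\section{Hopf modules and central algebras}\label{sect-alg}

In this section, we collect known facts in the form in which we use them. Until the end of Section~\ref{sect-int}, $T$ is a Hopf monad on an abelian autonomous category $\cc$, with product $\mu$, unit $\eta$ and comonoidal structure $(T_2,T_0)$.

\subsection{Hopf modules and integrals}
The functor $T$ has a right adjoint \cite[Remark 3.12]{BV}, so it is additive and right exact. The category $\dd$ of $T$-modules is therefore abelian, and it is autonomous \cite[Theorem 3.8]{BV}. The forgetful functor $U\co\dd\to\cc$ is exact, faithful and strict monoidal, and commutes with duals. We denote by $F$ its left adjoint.

The object $F(\un)$ is a coalgebra in $\dd$, with coproduct $T_2(\un,\un)$ and counit $T_0$. A \emph{right Hopf module} is a right $F(\un)$-comodule $(M,\rho)$ in $\dd$. Its \emph{coinvariant part} $M^\coT\subset UM$ is the kernel of $\rho-\id\otimes\eta_\un$. For instance, $F(X)$ is a right Hopf module with coaction $T_2(X,\un)$. The inclusion of $M^\coT$ induces a morphism of Hopf modules $\theta_M\co F(M^\coT)\to M$. We say that $M$ \emph{decomposes} if $\theta_M$ is invertible. Left Hopf modules are defined likewise.

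A \emph{left integral} is a functorial morphism $\xi\co T\to K$ with $(\id\otimes\xi_X)T_2(\un,X)=\eta_\un\otimes\xi_X$, and similarly on the right. By \cite[Proposition 5.2]{BV} there are universal left and right integrals $T\to I_l$ and $T\to I_r$, and these are epimorphisms.

\begin{lem}\label{lem-cons}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is conservative;
\item[(ii)] $T$ is faithful;
\item[(iii)] Every object of $\cc$ is a subobject of some $UV$;
\item[(iv)] Every object of $\cc$ is a quotient of some $UV$.
\end{enumerate}
\end{lem}
\begin{proof}
If $T(f)=0$, then $T$ inverts the projection onto the cokernel of $f$. So (i) implies (ii). The converse holds since a faithful functor reflects monomorphisms and epimorphisms. Both (ii) and (iii) say that $\eta$ is a monomorphism, and (iv) is dual to (iii).
\end{proof}

\subsection{The central algebra}
The functor $R(X)=\ldual{F(\rdual{X})}$ is right adjoint to $U$, with counit $\varepsilon_X=\ldual{(\eta_{\rdual{X}})}$. We say that $g\co V\to R(X)$ \emph{corresponds} to $\varepsilon_XU(g)$. Set
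\[
A=R(\un),\qquad B=UA,\qquad e=\varepsilon_\un\co B\to\un,\qquad B^+=\ker e.
\]
By adjunction and duality, $g\mapsto(\id\otimes e\otimes\id)U(g)$ is a bijection
\begin{equation}\label{univ}
\Hom_\dd(V,W\otimes A\otimes W')\to\Hom_\cc(UV,UW\otimes UW').
\end{equation}
We identify $R(UW)$ with $A\otimes W$, the counit being $e\otimes\id$.

The object $A$ is the algebra dual to the coalgebra $F(\un)$. Its product $m$ and unit $u=\ldual{T_0}$ correspond to $e\otimes e$ and $\id_\un$. Thus $B$ is an algebra and $B=u(\un)\oplus B^+$. Each $R(X)$ is a left $A$-module, whose action corresponds to $e\otimes\varepsilon_X$. For $X=UW$, it is the free module $A\otimes W$.

By \eqref{univ}, there is a unique $c_W\co A\otimes W\to W\otimes A$ such that
\begin{equation}\label{half}
(\id\otimes e)U(c_W)=e\otimes\id.
\end{equation}
It is invertible, and $(A,c)$ is a commutative algebra in the center of $\dd$ (see \cite[Section 6]{BLV}); each axiom follows from \eqref{univ} by composing with $e$.

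The algebra $A$ is determined by the universal property of $e$, so it does not change when the tensor product is reversed. Every statement below therefore has a \emph{mirror image}, in which left and right are exchanged.

\subsection{Hopf modules as modules}
Let $\mm$ be the category of left $A$-modules in $\dd$. For $N$ in $\mm$, set $L(N)=UN/B^+UN$, and let $\Gamma(N)$ be the largest subobject of $UN$ killed by $B^+$. Denote by $L'$ and $\Gamma'$ the analogous functors on right $A$-modules. If $N$ is a left module and $M$ a right module, then $\ldual{N}$ is a right module and $\rdual{M}$ is a left module, with the same annihilators as $N$ and $M$. Moreover
\begin{equation}\label{dual}
\ldual{\Gamma(N)}=L'(\ldual{N})\quad\text{and}\quad\rdual{\Gamma'(M)}=L(\rdual{M}).
\end{equation}

\begin{lem}\label{lem-dict}
\begin{enumerate}
\item[(a)] The category of left Hopf modules is isomorphic to $\mm$, the coinvariant part being given by $\Gamma$. The functor $F\co\cc\to\mm$ is left adjoint to $\Gamma$, and $F(\un)=\rdual{A}$.
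\item[(b)] The functor $L$ is left adjoint to $R\co\cc\to\mm$. The unit $\nu_N\co N\to RL(N)$ corresponds to the projection $UN\to L(N)$. The counit $LR(X)\to X$ is invertible for $X=UW$.
\item[(c)] The functor $M\mapsto\ldual{M}$ is an anti-equivalence from right Hopf modules to $\mm$. We have $\ldual{F(X)}=R(\ldual{X})$, $\ldual{(M^\coT)}=L(\ldual{M})$, and $\ldual{\theta_M}=\nu_{\ldual{M}}$.
\item[(d)] We have $I_l=LF$ and ${}^!I_r=\Gamma R$.
\end{enumerate}
\end{lem}
\begin{proof}
A left coaction $\rho$ gives the action $(\lev\otimes\id)(\id\otimes\rho)$, and a morphism $x\co X\to UN$ satisfies $\rho x=\eta_\un\otimes x$ if and only if $B$ acts on its image through $e$. This equation also says that the induced morphism $F(X)\to N$ is a morphism of comodules. Hence Part (a). Similarly, $g\co N\to R(X)$ is $A$-linear if and only if the corresponding morphism $UN\to X$ kills $B^+UN$, and $L(A\otimes W)=UW$. Hence Part (b). Part (c) is obtained by dualizing the definitions. Finally, $\xi$ is a left integral if and only if each $\xi_X$ kills $B^+T(X)$, so $I_l=LF$. The mirror statement, dualized, gives $\ldual{I_r(X)}=\Gamma R(\ldual{X})$.
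\end{proof}

\section{The integral ideal}\label{sect-ideal}

In this section, we show that every Hopf module decomposes up to modules killed by a certain ideal of $A$, and we determine when taking coinvariants is exact.

\subsection{Definition}
Let $\Lambda=\Gamma'(A)$ be the largest subobject of $B$ with $\Lambda B^+=0$. By \eqref{dual} and Lemma~\ref{lem-dict}, we have $\rdual{\Lambda}=I_l(\un)$. The \emph{integral ideal} $\tr\subset A$ is the two-sided ideal generated by the image of $F(\Lambda)\to A$. It is the smallest two-sided ideal with $\Lambda\subset U\tr$. We denote its mirror image by $\tr'$.

\begin{lem}\label{lem-kill}
If $g\co N\to N'$ is a morphism in $\mm$ with $L(g)=0$, then $\tr$ kills the image of $g$.
\end{lem}
\begin{proof}
The image of $U(g)$ lies in $B^+UN'$, so it is killed by $\Lambda$. The annihilator of the image of $g$ is a two-sided ideal $\ia$ of $A$. Since $U$ is exact and monoidal, $U\ia$ is the annihilator of the image of $U(g)$. Thus $\Lambda\subset U\ia$, and $\tr\subset\ia$.
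\end{proof}

\subsection{Splitting morphisms}
The next lemma is an instance of the principle that the solvability of linear equations descends.

\begin{lem}\label{lem-split}
Let $f\co UV\to UW$ be a morphism in $\cc$. There exist an epimorphism $q\co Z\to\tr$ in $\dd$ and a morphism $h\co UZ\otimes UW\to UV$ in $\cc$ such that
\[
f\,h\,(\id_{UZ}\otimes f)=\zeta\otimes f,\quad\text{where }\zeta=e\,U(q)\co UZ\to\un.
\]
\end{lem}
\begin{proof}
Set $X=UV$ and $Y=UW$, and consider
\[
\hat f=(f\otimes\id)\lcoev_X\co\un\to Y\otimes\ldual{X},\qquad\Phi=f\otimes\ldual{f}\co X\otimes\ldual{Y}\to Y\otimes\ldual{X}.
\]
Write $f=ip$, with $p\co X\to J$ an epimorphism and $i$ a monomorphism. Then $\hat f=(i\otimes\ldual{p})\lcoev_J$ and $\Phi=(i\otimes\ldual{p})(p\otimes\ldual{i})$, where $p\otimes\ldual{i}$ is an epimorphism. So the image of $\hat f$ is contained in that of $\Phi$.

Let $g$ be the composite of $R(\hat f)$ with the projection onto the cokernel of $R(\Phi)$. By Lemma~\ref{lem-dict}(b), $L$ is right exact, $LR(\Phi)=\Phi$ and $LR(\hat f)=\hat f$. Hence $L(g)=0$, and $g(\tr)=0$ by Lemma~\ref{lem-kill}. In other words, $R(\hat f)$ maps $\tr$ into the image of $R(\Phi)$.

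Let $Z$ be the pullback of $R(\hat f)|_\tr$ and $R(\Phi)$. Its projection $q$ to $\tr$ is an epimorphism. Its other projection corresponds to a morphism $s\co UZ\to X\otimes\ldual{Y}$ with $\Phi s=\hat f\zeta$. Set $h=(\id_X\otimes\lev_Y)(s\otimes\id_Y)$. Then
\[
fh(\id\otimes f)=(\id_Y\otimes\lev_X)(\Phi s\otimes\id_X)=\zeta\otimes f.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-unit}
For any $N$ in $\mm$, the kernel and the cokernel of $\nu_N$ are killed by $\tr$.
\end{prop}
\begin{proof}
Choose a presentation $A\otimes V\to A\otimes W\xrightarrow{\pi}N\to0$. By Lemma~\ref{lem-dict}(b), the first arrow is $R(f)$ for some $f\co UV\to UW$, the morphism $p=L(\pi)\co UW\to L(N)$ is a cokernel of $f$, and $\nu_N\pi=R(p)$. Let $Z,q,h,\zeta$ be as in Lemma~\ref{lem-split}. For any module $N'$, let $\alpha_{N'}\co Z\otimes N'\to N'$ be the action of $Z$ through $q$. Its image is $\tr N'$.

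The morphism $\zeta\otimes\id_{UW}-fh$ vanishes on the image of $\id_{UZ}\otimes f$. So there is $\sigma\co UZ\otimes L(N)\to UW$ with
\[
\sigma(\id\otimes p)=\zeta\otimes\id-fh,\quad\text{and then}\quad p\sigma=\zeta\otimes\id_{L(N)}.
\]
Let $\hat\sigma\co Z\otimes RL(N)\to A\otimes W$ correspond to $\sigma(\id\otimes\varepsilon_{L(N)})$, and let $\hat h\co Z\otimes A\otimes W\to A\otimes V$ correspond to $h(\id\otimes\varepsilon_{UW})$. By adjunction, the two equations above give
\[
\hat\sigma(\id\otimes R(p))=\alpha_{A\otimes W}-R(f)\hat h\quad\text{and}\quad R(p)\hat\sigma=\alpha_{RL(N)}.
\]
The second equality reads $\nu_N\pi\hat\sigma=\alpha_{RL(N)}$, so $\tr$ kills the cokernel of $\nu_N$. Composing the first with $\pi$ and cancelling the epimorphism $\id\otimes\pi$, we get $\pi\hat\sigma(\id\otimes\nu_N)=\alpha_N$. So $\tr$ kills the kernel of $\nu_N$.
\end{proof}

\subsection{Exactness of coinvariants}

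\begin{prop}\label{prop-exact}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $B=B^++U\tr$;
\item[(ii)] The kernel of any morphism $UV\to UW$ in $\cc$ is a quotient of some $UV'$;
\item[(iii)] The functor $L$ is exact.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i), and let $f\co UV\to UW$. In Lemma~\ref{lem-split}, $\zeta$ is then an epimorphism. The morphism $\zeta\otimes\id-h(\id\otimes f)\co U(Z\otimes V)\to UV$ takes values in $\ker f$, and it restricts to $\zeta\otimes\id$ on $UZ\otimes\ker f$. Its image is therefore $\ker f$. Hence (ii).

Let us show that (ii) implies (iii), by the argument of the Gabriel--Popescu theorem. Let $S$ be a submodule of $A\otimes W$. We claim that $L(S)\to UW$ is a monomorphism. Let $f$ be its composite with the projection $p\co US\to L(S)$, and set $Y=\ker f$. By (ii), $\varepsilon_Y$ is an epimorphism. The morphism $R(f)\co A\otimes S\to A\otimes W$ is the action, since both correspond to $e\otimes f$. So $R(Y)$ is the kernel of the action $\alpha\co A\otimes S\to S$, and $Y=(e\otimes\id)(U\ker\alpha)$. Since $p(e\otimes\id)=pU(\alpha)$, we get $p(Y)=0$, which proves the claim.

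Now any inclusion $N\subset N'$ in $\mm$ has the form $S'/S\subset(A\otimes W)/S$. By the claim and the right exactness of $L$, it is sent to the inclusion $L(S')/L(S)\subset UW/L(S)$. Hence (iii).

Finally assume (iii), and set $Q=A/\tr$. By \eqref{dual}, $\Gamma'$ is exact. Since $\Gamma'(\tr)=\Lambda=\Gamma'(A)$, we have $\Gamma'(Q)=0$, that is, $L(\rdual{Q})=0$. The transpose $Q\to\rdual{Q}\otimes Q$ of the product of $Q$ is $A$-linear, where $A$ acts on the first factor of the target. It is a monomorphism because $Q$ has a unit. So $L(Q)$ embeds in $L(\rdual{Q})\otimes UQ=0$. This is (i).
\end{proof}

\section{Integrals}\label{sect-int}

In this section, we remove the hypothesis on coinvariants from \cite[Theorem 5.3]{BV}, and show that the remaining hypothesis is necessary.

\begin{thm}\label{thm-int}
Let $T$ be a Hopf monad on an abelian autonomous category $\cc$. The following conditions are equivalent:
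\begin{enumerate}
\item[(i)] $T$ is conservative;
\item[(ii)] The functor $X\mapsto(T(X),\mu_X,T_2(X,\un))$ from $\cc$ to right Hopf modules is fully faithful;
\item[(iii)] $I_l$ is an auto-equivalence of $\cc$;
\item[(iv)] $I_r$ is an auto-equivalence of $\cc$.
\end{enumerate}
When they hold, ${}^!I_r$ is quasi-inverse to $I_l$ and $I_l^!$ is quasi-inverse to $I_r$. Moreover the functor $M\mapsto M^\coT$ is then exact, and it identifies $\cc$ with the quotient of the category of right Hopf modules by the Serre subcategory of those with $M^\coT=0$.
\end{thm}
\begin{proof}
Since $I_l$ and $I_r$ are quotients of $T$, each of (ii), (iii), (iv) implies that $T$ is faithful. So each implies (i), by Lemma~\ref{lem-cons}.

Assume (i). By Lemma~\ref{lem-cons}, the conditions of Proposition~\ref{prop-exact} and their mirror images hold. Thus $L$ and $L'$ are exact, $\Gamma$ is exact by \eqref{dual}, and
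\begin{equation}\label{comax}
B=B^++U\tr=B^++U\tr'.
\end{equation}

The counit $LR(X)\to X$ is an epimorphism, because $\varepsilon_X$ is one. It is a monomorphism, because $X$ embeds in some $UW$, the functor $LR$ is left exact, and $LR(UW)=UW$. So $R\co\cc\to\mm$ is fully faithful. By Lemma~\ref{lem-dict}(c) this gives (ii). It also gives the last assertion, since an exact functor with a fully faithful adjoint is a quotient by its kernel. The mirror image of (ii) says that $F\co\cc\to\mm$ is fully faithful.

Let us show that $L$ and $\Gamma$ have the same kernel. If $L(N)=0$, then $\tr$ kills $N$ by Lemma~\ref{lem-kill}, and so it kills $\ldual{N}$. By \eqref{comax} we get $L'(\ldual{N})=0$, that is, $\Gamma(N)=0$. Conversely, if $L'(\ldual{N})=0$, then $\tr'$ kills $\ldual{N}$ and hence $N$, so $L(N)=0$ by \eqref{comax}.

Being exact, $L$ and $\Gamma$ therefore invert the same morphisms. As $F$ and $R$ are fully faithful, $\Gamma$ inverts the counit $F\Gamma(N)\to N$ and $L$ inverts the unit $N\to RL(N)$. We obtain functorial isomorphisms
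\[
LF\,\Gamma R\simeq LR\simeq1_\cc\quad\text{and}\quad1_\cc\simeq\Gamma F\simeq\Gamma R\,LF.
\]
By Lemma~\ref{lem-dict}(d), $I_l$ and ${}^!I_r$ are quasi-inverse. The mirror argument applies to $I_r$ and $I_l^!$.
\end{proof}

\section{Decomposition of Hopf modules}\label{sect-dec}

In this section, we prove the decomposition theorem under a growth condition. From now on, $\cc$ is a tensor category over a field $\kk$.

\subsection{The decomposition theorem}

\begin{thm}\label{thm-dec}
Let $T$ be a Hopf monad on a tensor category $\cc$, and let $P$ be the kernel of $T_0\co T(\un)\to\un$. Assume that $\dim\End(P^{\otimes n})<n!$ for some $n\geq1$. Then:
\begin{enumerate}
\item[(a)] Every left or right Hopf module decomposes, and $T$ preserves its coinvariant part;
\item[(b)] The objects $I_l(\un)$ and $I_r(\un)$ are non-zero;
\item[(c)] If $T$ is conservative, then it is exact, and $X\mapsto(T(X),\mu_X,T_2(X,\un))$ is an equivalence from $\cc$ to the category of right Hopf modules.
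\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sect-proofdec}.
\end{proof}

\begin{exa}
Let $\kk$ be algebraically closed. Suppose that $\cc$ has finite-dimensional Hom spaces and \emph{moderate growth}: for each object $X$, the length $\ell(X^{\otimes n})$ is finite and at most exponential in $n$. Since $\dim\End(Y)\leq\ell(Y)^2$, Theorem~\ref{thm-dec} applies to every Hopf monad on $\cc$. The same is true, over any field, if $\cc$ is the category of finite-dimensional comodules over a Hopf algebra with bijective antipode.
\end{exa}

A tensor functor is \emph{dominant} if every object of its target is a quotient of an object of its image \cite{BN}.

\begin{cor}
Let $U\co\dd\to\cc$ be a dominant tensor functor admitting a left adjoint $F$. Assume that $\dim\End(UF(\un)^{\otimes n})<n!$ for some $n$, as is the case when $\cc$ has moderate growth. Then the left and right adjoints of $U$ are exact.
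\end{cor}
\begin{proof}
Being exact and faithful, $U$ is monadic, and $T=UF$ is a Hopf monad \cite[Theorem 9.1]{BV}. It is conservative by Lemma~\ref{lem-cons}. As $P$ is a direct summand of $T(\un)$, Theorem~\ref{thm-dec}(c) shows that $T$ is exact. So are $F$ and, by duality, $R$.
\end{proof}

\subsection{A criterion}
Since $\un$ is simple, \eqref{univ} shows that
\begin{equation}\label{onto}
e(U\ia)=\un\quad\text{for every non-zero subobject $\ia$ of $A$.}
\end{equation}
We say that $A$ is \emph{simple} if its only two-sided ideals are $0$ and $A$.

\begin{prop}\label{prop-crit}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every right Hopf module decomposes;
\item[(ii)] Every non-zero right Hopf module has a non-zero coinvariant part;
\item[(iii)] $A$ is simple and $\Lambda\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (ii). By Lemma~\ref{lem-dict}(c), Condition (ii) says that $L$ kills no non-zero module. Then $\rdual{\Lambda}=L(\rdual{A})\neq0$. Moreover $L(A/\ia)=0$ for any non-zero ideal $\ia$, by \eqref{onto}, so $\ia=A$. Hence (iii). Finally (iii) gives $\tr=A$, and so (i) by Proposition~\ref{prop-unit} and Lemma~\ref{lem-dict}(c).
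\end{proof}

\subsection{Independence of braids}\label{sect-braids}
In this subsection, $(B,m,u)$ is any algebra in $\cc$, and we write $B^n=B^{\otimes n}$. Let $c$ be an automorphism of $B^2$ satisfying the braid relation, the relation $mc=m$, and
\begin{align*}
c(m\otimes\id)&=(\id\otimes m)(c\otimes\id)(\id\otimes c),&c(u\otimes\id)&=\id\otimes u,\\
c(\id\otimes m)&=(m\otimes\id)(\id\otimes c)(c\otimes\id),&c(\id\otimes u)&=u\otimes\id.
\end{align*}
Call a subobject $\ib\subset B$ \emph{dense} if $\ib B\subset\ib$, if $c$ restricts to a morphism $\gamma\co\ib\otimes B\to B\otimes\ib$, and if the transposes
\[
\tilde m\co B\to\rdual{\ib}\otimes B\quad\text{and}\quad\tilde\gamma\co B\otimes\rdual{\ib}\to\rdual{\ib}\otimes B
\]
of $m|_{\ib\otimes B}$ and $\gamma$ are monomorphisms.

\begin{prop}\label{prop-indep}
If $B$ has a dense subobject $\ib\neq B$, then for all $n\geq1$ we have $\dim\End\bigl((B/u(\un))^{\otimes n}\bigr)\geq n!$.
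\end{prop}

The proof relies on two lemmas. Let $M=B^r\otimes X$ for some object $X$. For $1\leq j\leq r$, define
\[
\lambda_j=(\id_{B^{j-1}}\otimes m\otimes\id)\,c_{j-1}\cdots c_1\co B\otimes M\to M,
\]
where $c_i$ is $c$ acting on the factors $i$ and $i+1$. Thus $\lambda_j$ carries the first factor over the next $j-1$ ones and multiplies it into the $j$-th factor of $M$. It is an action of $B$, and
\begin{equation}\label{comm}
\lambda_j(\id\otimes\lambda_i)=\lambda_i(\id\otimes\lambda_j)(c\otimes\id)\quad\text{for } i\leq j.
\end{equation}
For $i<j$ this follows from the braid relation and the formula for $c(\id\otimes m)$. For $i=j$ it follows from $mc=m$.

The transpose $M\to\rdual{\ib}\otimes M$ of $\lambda_j|_{\ib\otimes M}$ consists of $\tilde m$ followed by $j-1$ copies of $\tilde\gamma$, each tensored with identities. So it is a monomorphism: \emph{no non-zero subobject of $M$ is killed by $\ib$ under $\lambda_j$.}

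\begin{lem}\label{lem-ext}
Let $y_s,\dots,y_r\co V\to M$ be morphisms, and set $\Psi=\sum_{j=s}^r\lambda_j(\id_B\otimes y_j)$. If $\Psi$ vanishes on $\ib\otimes V$, then $\Psi=0$.
\end{lem}
\begin{proof}
We use induction on the number of terms, the case of an empty sum being trivial. Set
\[
\Psi'=\Psi(m\otimes\id_V)-\lambda_s(\id_B\otimes\Psi)(c\otimes\id_V)\co B\otimes B\otimes V\to M.
\]
By \eqref{comm}, we have $\Psi'=\sum_{j>s}\lambda_j(\id_B\otimes y'_j)$, where $y'_j=(\lambda_j-\lambda_s)(\id_B\otimes y_j)$. Moreover $\Psi'$ vanishes on $\ib\otimes B\otimes V$, since $\ib B\subset\ib$ and $c(\ib\otimes B)\subset B\otimes\ib$. By induction, $\Psi'=0$. Composing with $c^{-1}\otimes\id$, we get
\[
\lambda_s(\id_B\otimes\Psi)=\Psi(m\otimes\id_V).
\]
The right-hand side vanishes on $\ib\otimes B\otimes V$. So the image of $\Psi$ is killed by $\ib$ under $\lambda_s$, and $\Psi=0$.
\end{proof}

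For a sequence $f=(f_1,\dots,f_p)$ of distinct elements of $\{1,\dots,n\}$, define $\varphi_f\co B^p\to B^n$ by
\[
\varphi_\emptyset=u^{\otimes n}\quad\text{and}\quad\varphi_f=\lambda_{f_1}(\id_B\otimes\varphi_{f'}),\quad\text{where } f'=(f_2,\dots,f_p).
\]
For an increasing injection $g\co\{1,\dots,n\}\to\{1,\dots,n'\}$, let $g_*\co B^n\to B^{n'}$ insert $u$ in the positions missed by $g$. Then $g_*\lambda_j=\lambda_{g(j)}(\id\otimes g_*)$, so $g_*\varphi_f=\varphi_{gf}$. In particular, if $i$ does not occur in $f$, then $\varphi_f$ factors through the insertion of $u$ in position~$i$.

\begin{lem}\label{lem-indep}
For fixed $p$ and $n$, the morphisms $\varphi_f$ are linearly independent.
\end{lem}
\begin{proof}
As $\ib$ is a proper right ideal, the composite $\un\to B\to B/\ib$ is non-zero, hence a monomorphism. In particular $\varphi_\emptyset\neq0$. We proceed by induction on $p$.

Suppose that $\sum a_f\varphi_f=0$ is a non-trivial relation. Let $i$ be the largest value of $f_1$ for which some $a_f$ is non-zero, and set $y_j=\sum_{f_1=j}a_f\varphi_{f'}$. Then $\sum_{j\leq i}\lambda_j(\id\otimes y_j)=0$. Let $q$ be the projection from $B^n$ to $M=B^{i-1}\otimes(B/\ib)\otimes B^{n-i}$. It commutes with $\lambda_j$ for $j<i$, so
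\[
\sum_{j<i}\lambda_j(\id\otimes qy_j)=-q\lambda_i(\id\otimes y_i).
\]
The right-hand side vanishes on $\ib\otimes B^{p-1}$. By Lemma~\ref{lem-ext}, both sides are zero. Inserting $u$ in the first factor gives $qy_i=0$. But $y_i$ factors through the insertion of $u$ in position $i$, whose composite with $q$ is a monomorphism. So $y_i=0$, which contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-indep}]
Let $\sigma$ be a permutation of $\{1,\dots,n\}$, viewed as a sequence. Inserting $u$ in the $j$-th input of $\varphi_\sigma$ gives $\varphi_f$, where $f$ is $\sigma$ with the term $\sigma_j$ deleted. This morphism factors through the insertion of $u$ in position $\sigma_j$. Hence $\varphi_\sigma$ induces an endomorphism $\bar\varphi_\sigma$ of $(B/u(\un))^{\otimes n}$.

Suppose that $\sum a_\sigma\bar\varphi_\sigma=0$. The morphism $\delta=\id\otimes u-u\otimes\id\co B\to B^2$ factors through $B/u(\un)$, so $\sum a_\sigma\delta^{\otimes n}\varphi_\sigma=0$. Now $\delta^{\otimes n}=\sum_g\pm g_*$, where $g$ runs over the maps with $g(j)\in\{2j-1,2j\}$. Thus $\sum_{\sigma,g}\pm a_\sigma\varphi_{g\sigma}=0$. The sequences $g\sigma$ are pairwise distinct, so all $a_\sigma$ vanish by Lemma~\ref{lem-indep}.
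\end{proof}

\subsection{Proof of Theorem~\ref{thm-dec}}\label{sect-proofdec}
We return to $B=UA$, for which $B/u(\un)=\ldual{P}$. As $A$ is a commutative algebra in the center of $\dd$, both $U(c_A)$ and its inverse satisfy the conditions on $c$ in Section~\ref{sect-braids}. By Proposition~\ref{prop-indep} and our hypothesis, $B$ has no proper dense subobject for either choice.

Let us show that $A$ is simple. Let $\ia$ be a non-zero two-sided ideal, and take $\ib=U\ia$ and $c=U(c_A)^{-1}$. By functoriality, $c$ restricts to $\gamma=U(c_\ia)^{-1}$. Its transpose is $U(c_{\rdual{\ia}})$, by \eqref{half}, and so is invertible. The kernel of $\tilde m$ is $U\ia'$, where $\ia'$ is the largest subobject of $A$ with $\ia\ia'=0$. Since $e$ is multiplicative and $e(U\ia)=\un$, we have $e(U\ia')=0$, and so $\ia'=0$ by \eqref{onto}. Therefore $\ib$ is dense, and $\ia=A$.

Let us show that $\Gamma(A)\neq0$. Take $\ib=B^+$ and $c=U(c_A)$. By \eqref{half}, each $U(c_W)$ restricts to an isomorphism $\gamma_W\co B^+\otimes UW\to UW\otimes B^+$, and $\gamma=\gamma_A$. The left dual of $\tilde\gamma$ is
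\[
(\lev_B\otimes\id\otimes\id)(\id\otimes\gamma_A\otimes\id)(\id\otimes\id\otimes\lcoev_B)\co\ldual{B}\otimes B^+\to B^+\otimes\ldual{B}.
\]
The same formula with $c_A$ in place of $\gamma_A$ gives the inverse of $c_{\ldual{A}}$. So this morphism is the inverse of $\gamma_{\ldual{A}}$, and $\tilde\gamma$ is invertible. As $B^+\neq B$, it is not dense. Hence $\Gamma(A)=\ker\tilde m$ is non-zero.

By the mirror image of Proposition~\ref{prop-crit}, left Hopf modules decompose and $I_r(\un)\neq0$. The hypothesis of the theorem is its own mirror image, so right Hopf modules decompose and $I_l(\un)\neq0$. If a right Hopf module $M$ decomposes and $X=M^\coT$, then $\theta_M$ identifies the inclusion $X\to UM$ with $\eta_X$. Now $T(\eta_X)$ is an equalizer of $T(T_2(X,\un))$ and $T(\id\otimes\eta_\un)$ by \cite[Lemma 4.12]{BV}. So $T$ preserves the coinvariant part of $M$, and likewise on the left. Hence Parts (a) and (b).

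The functor in Part (c) is fully faithful by Theorem~\ref{thm-int}, and essentially surjective by Part (a). Being an equivalence, it is exact. Its composite with the exact forgetful functor to $\cc$ is $T$. This proves Theorem~\ref{thm-dec}.

\section{Examples}\label{sect-exa}

In this section, we show that the bound in Theorem~\ref{thm-dec} cannot be improved. The field $\kk$ is algebraically closed of characteristic $0$.

\begin{thm}\label{thm-exa}
There exist two Hopf monads, each on a symmetric tensor category with objects of finite length and finite-dimensional Hom spaces, which both satisfy $\dim\End(P^{\otimes n})=n!$ for all $n$, and such that:
\begin{enumerate}
\item[(a)] The first is conservative, and has a right Hopf module $M$ with $UM\simeq\un$ and $M^\coT=0$;
\item[(b)] The second satisfies $I_l(\un)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sect-proofexa}.
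\end{proof}

By \cite[Theorem 4.5]{BV}, the first monad does not preserve coinvariants. In particular it is not exact, and its forgetful functor is a dominant tensor functor whose adjoints exist but are not exact. Its universal integrals nevertheless take values in auto-equivalences, by Theorem~\ref{thm-int}.

\subsection{Diagrams}
We define a $\kk$-linear category $\pp_*$. An object is a pair $x=(w,z)$, where $w$ is a finite word of integers and $z$ is an integer. We view $w$ as a row of labelled points, and denote by $|x|$ their number.

Given $x=(w,z)$ and $x'=(w',z')$, call the points of $w$ \emph{sources} and those of $w'$ \emph{targets}. A source labelled $a$ has \emph{weight} $a$, and a target labelled $a$ has weight $1-a$. The weight of a set of points is the sum of their weights. A \emph{diagram} $x\to x'$ is a partition of all these points into:
\begin{itemize}
\item \emph{ordinary blocks}, each having at least two points and weight $1$;
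\item one \emph{marked block}, possibly empty, of weight $z'-z$.
\end{itemize}
The diagrams form a basis of $\Hom(x,x')$.

To compose $d\co x\to x'$ and $d'\co x'\to x''$, form the graph whose vertices are the blocks of $d$ and $d'$. Each point of $x'$ gives an edge between the two blocks containing it, and one further edge joins the two marked blocks. If this graph has a cycle (a double edge counts as one), set $d'd=0$. Otherwise, the blocks of $d'd$ are the sets of points of $x$ and $x''$ in the various components, and the component of the marked blocks gives the marked block.

This is again a diagram. Indeed, each point of $x'$ contributes $1$ to the total weight of its component, and a tree has one more vertex than edges, so the weights are right. An unmarked tree retains at least two points, because its vertices have at least two. Composition is associative, since a triple composite is non-zero exactly when the graph of all its blocks is a forest.

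The tensor product concatenates words, adds the integers $z$, and merges the marked blocks. With the permutation diagrams, this makes $\pp_*$ symmetric monoidal. It is autonomous: the dual of $(w,z)$ is $(w^*,-z)$, where $w^*$ is $w$ reversed with each label $a$ replaced by $1-a$. The dual of a diagram is obtained by exchanging sources and targets.

The objects $(w,0)$, written $w$, and the diagrams with empty marked block form a symmetric autonomous subcategory $\pp$. Up to Proposition~\ref{prop-heart}, everything applies to both $\pp$ and $\pp_*$.

\subsection{Up and down diagrams}
A diagram is \emph{up} if each source lies in an ordinary block containing no other source. It is \emph{down} if its dual is up. Up diagrams are closed under composition. For an up diagram $t\to x$ we have $|t|\leq|x|$, with equality only for permutations. There are finitely many up diagrams with a given target, since the partition determines the source. The group $G_t$ of label-preserving permutations of $t$ acts freely on the up diagrams with source $t$.

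The \emph{rank} of a diagram is the number of its ordinary blocks containing both sources and targets. Cut each such block in two at a new middle point, and separate the sources of the marked block from its targets. The weight conditions determine the new labels and the new integer $z$. This writes any diagram $x\to y$ as a down diagram $x\to t$ followed by an up diagram $t\to y$, where $|t|$ is the rank. The factorization is unique up to permuting $t$, and any composite of a down diagram followed by an up diagram arises in this way. The rank of a non-zero composite is at most that of each factor.

Let $W_t(x)$ and $W^t(x)$ be the quotients of $\Hom(t,x)$ and $\Hom(x,t)$ by the span of the diagrams of rank less than $|t|$. They are functorial in $x$, and have the up and the down diagrams as respective bases. We have $W^t(x)\simeq W_{\rdual{t}}(\rdual{x})$. By the factorization, the filtration of the bifunctor $\Hom(x,y)$ by rank has associated graded
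\begin{equation}\label{rank}
\bigoplus_tW_t(y)\otimes_{G_t}W^t(x),
\end{equation}
where $t$ runs over the objects up to permutation.

\begin{lem}\label{lem-tens}
The bifunctor $W_t(x\otimes y)$ has a filtration, finite for each $(x,y)$, whose quotients are direct sums of bifunctors $(W_r(x)\otimes W_s(y))\otimes_{G_r\times G_s}E$, with $E$ a representation of $G_r\times G_s$.
\end{lem}
\begin{proof}
Call an up diagram $t\to r\otimes s$ \emph{reduced} if its marked block is empty and each block has at most one point in $r$ and at most one in $s$. Let $E_{r,s}$ be the span of these diagrams.

Let $d\co t\to x\otimes y$ be up. Intersect its blocks with $x$, and attach a new source to each non-empty intersection coming from an ordinary block not contained in $x$. This defines an up diagram $d_x\co r\to x$, where $r$ is determined by the weight conditions. Define $d_y\co s\to y$ likewise. Then $d=(d_x\otimes d_y)d_0$ with $d_0$ reduced, and such an expression is unique up to permuting $r$ and $s$. Call $|r|+|s|$ the \emph{level} of $d$.

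Let $\Phi_n(x,y)\subset W_t(x\otimes y)$ be the sum of the images of all the maps $W_t(f\otimes g)$, for $f\co r\to x$ and $g\co s\to y$ with $|r|+|s|\leq n$. It is a sub-bifunctor. Factoring $f$ and $g$, we see that it suffices to take them up. So $\Phi_n$ is spanned by the up diagrams of level at most $n$. Composition therefore induces a morphism of bifunctors
\[
\bigoplus_{|r|+|s|=n}(W_r(x)\otimes W_s(y))\otimes_{G_r\times G_s}E_{r,s}\to\Phi_n(x,y)/\Phi_{n-1}(x,y),
\]
which maps a basis bijectively onto a basis.
\end{proof}

\subsection{From diagrams to tensor categories}
We use the following results of Bezrukavnikov \cite[Section 2.1, Propositions 1 and 2]{Bez}. Let $\kb$ be a $\kk$-linear triangulated category in which the spaces $\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])$ are finite-dimensional. Let $\nabla_1,\nabla_2,\dots$ be \emph{exceptional}, that is, $\Hom^\bullet(\nabla_i,\nabla_i)=\kk$ and $\Hom^\bullet(\nabla_i,\nabla_j)=0$ for $i<j$. Then the triangulated subcategory $\kb_{<i}$ generated by the $\nabla_j$ with $j<i$ is admissible, and so closed under direct summands. Suppose that the $\nabla_i$ generate $\kb$, and let $\Delta_i$ be objects with $\Delta_i\simeq\nabla_i$ modulo $\kb_{<i}$ and $\Hom^\bullet(\Delta_i,\nabla_j)=0$ for $i>j$. Then $\kb$ has a bounded $t$-structure, whose heart has objects of finite length, given by
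\begin{align*}
X\in\kb^{\geq0}&\iff\Hom^{<0}(\Delta_i,X)=0\text{ for all }i,\\
X\in\kb^{\leq0}&\iff\Hom^{<0}(X,\nabla_i)=0\text{ for all }i.
\end{align*}

Let $\ka$ be the additive idempotent completion of $\pp$ or $\pp_*$, and let $\kb$ be its bounded homotopy category, which is symmetric and autonomous. We extend $W_t$ and $W^t$ to $\ka$, and apply them termwise to complexes.

\begin{prop}\label{prop-heart}
The category $\kb$ has a bounded $t$-structure such that $X\in\kb^{\geq0}$ if and only if all the complexes $W_t(X)$ are exact in negative degrees, and $X\in\kb^{\leq0}$ if and only if $\rdual{X}\in\kb^{\geq0}$. Its heart contains $\ka$, and is a symmetric tensor category with objects of finite length.
\end{prop}
\begin{proof}
Consider the pairs $i=(t,\sigma)$, where $t$ is an object up to permutation and $\sigma$ is an irreducible representation of $G_t$. A primitive idempotent of $\kk G_t$ of type $\sigma$ cuts out summands $t_i$ of $t$, $W_i$ of $W_t$, and $W^i$ of $W^t$. Write $(t',\sigma')\prec(t,\sigma)$ if $|t'|<|t|$ and there is an up diagram $t'\to t$ or a down diagram $t\to t'$. In the order generated by $\prec$, each pair has finitely many predecessors. So we may number the pairs $1,2,\dots$ compatibly with $\prec$.

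By \eqref{rank} and Maschke's theorem, the kernel of $\Hom(t_i,?)\to W_i$ is a finite iterated extension of functors $W_j$ with $j\prec i$. By induction and the horseshoe lemma, $W_i$ has a finite resolution by representable functors. Hence there is a complex $\Delta_i=(t_i\to\cdots)$, with $t_i$ in degree $0$, such that
\[
\Hom(\Delta_i,X[n])=H^n(W_i(X))\quad\text{for all $X$ in $\kb$.}
\]
Its other terms are sums of objects $t_j$ with $j<i$ and of length smaller than $|t|$. Dually there is a complex $\nabla_i=(\cdots\to t_i)$ of the same kind, with $\Hom(X,\nabla_i[n])=H^n(W^i(X))$.

Now $W_i(t_j)$ and $W^i(t_j)$ are one-dimensional for $i=j$, and vanish unless $i=j$ or $i\prec j$. So the $\nabla_i$ are exceptional, and $\Hom^\bullet(\Delta_i,\nabla_j)=0$ for $i>j$. By induction, $\kb_{<i}$ contains the $t_j$ with $j<i$, together with their summands. Therefore the $\nabla_i$ generate $\kb$, and $\Delta_i\simeq t_i\simeq\nabla_i$ modulo $\kb_{<i}$. The results quoted above yield the $t$-structure. Its description follows from $W^t(X)\simeq W_{\rdual{t}}(\rdual{X})$, and shows that the heart contains~$\ka$.

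By Lemma~\ref{lem-tens}, the K\"unneth formula and Maschke's theorem, $\kb^{\geq0}$ is closed under $\otimes$. By duality, so is $\kb^{\leq0}$. Thus the heart is closed under tensor products and duals. Its unit has endomorphism ring $\kk$, and so is simple by \cite[Proposition 1.17]{DM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exa}}\label{sect-proofexa}
Denote by $\ka,\kb,\dd$ the completion, the homotopy category and the heart built from $\pp$, and by $\ka_*,\kb_*,\cc$ those built from $\pp_*$. The inclusion $\pp\subset\pp_*$ induces a symmetric monoidal functor $U\co\kb\to\kb_*$.

Let us construct the Hopf monad. Let $x$ be an object of $\pp$, and consider a diagram $(w,z)\to Ux$. If its marked block is empty, then $z=0$ and it is a diagram of $\pp$. Otherwise, adding to the marked block a source labelled $z+1$ turns it into an ordinary block. We obtain isomorphisms
\[
\Hom((w,z),Ux)\simeq\begin{cases}\Hom(w\cdot(z+1),x)&\text{if }z\neq0,\\ \Hom(w\cdot1,x)\oplus\Hom(w,x)&\text{if }z=0,\end{cases}
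\]
where the dot denotes appending a letter. They are functorial in $x$, and match up diagrams with up diagrams.

This has two consequences. Firstly, $U\co\ka\to\ka_*$ has a left adjoint, which extends to complexes. Secondly, $W_{(w,z)}U$ is a direct sum of functors $W_t$, so that $U(\kb^{\geq0})\subset\kb_*^{\geq0}$. By duality, $U$ is $t$-exact. It therefore restricts to a tensor functor $U\co\dd\to\cc$. This functor has a left adjoint $F$, namely $H^0$ of the previous one. Being exact and faithful, $U$ is monadic. By \cite[Theorem 9.1]{BV}, $T=UF$ is a Hopf monad on $\cc$ whose monoidal category of modules is equivalent to $\dd$.

We have $F(\un)=(1)\oplus\un$, where $(1)$ is the word with the single letter $1$, and $T_0$ is the projection onto $\un$. So $P=U(1)$. In a diagram $P^{\otimes n}\to P^{\otimes n}$, sources have weight $1$ and targets have weight $0$. Hence each ordinary block has exactly one source and at least one target, and the marked block has no source. Such a diagram is a permutation, so $\dim\End(P^{\otimes n})=n!$.

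Let us prove Part (a). Dualizing $F(\un)$, we get $A=\un\oplus J$, where $J$ is the word $(0)$ and $u$ is the inclusion of $\un$. The restriction $\chi\co UJ\to\un$ of $e$ is the diagram whose only point is marked. The product of $A$ restricts on $J\otimes J$ to the diagram $(0,0)\to(0)$ with a single ordinary block, since the composite of this diagram with $\chi$ is $\chi\otimes\chi$. Thus $J$ is a non-zero ideal with $A/J\simeq\un$. By \eqref{onto}, $L(A/J)=0$. By Lemma~\ref{lem-dict}(c), $M=\rdual{(A/J)}$ is a right Hopf module with $UM\simeq\un$ and $M^\coT=0$.

It remains to show that $T$ is conservative. Let $s\co(\emptyset,-1)\to UJ$ be the diagram whose only point is marked. Then $m(s\otimes\id_{UJ})=s\otimes\chi$, both sides being the diagram whose two points are marked. So $m(s\otimes\id_B)=s\otimes e$, and $\Lambda$ contains the image of $s$, which is non-zero. Hence $\tr\neq0$. By \eqref{onto}, the conditions of Proposition~\ref{prop-exact} hold.

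The object $(\emptyset,z)$ is invertible, hence simple. It is a quotient of $U(z)$, by means of the diagram whose only point is marked. So every object of $\ka_*$ is a quotient of an object in the image of $U$. By duality, it is also a subobject of such an object.

Now an object $X$ of $\cc$ is a bounded complex $(Y^\bullet,d)$ of objects of $\ka_*$. These lie in the heart, so the filtration of the complex by degree shows that $X$ is its $0$-th cohomology computed in $\cc$. In particular $X$ is a quotient of $\ker d^0$. Choose an epimorphism $UV\to Y^0$ and a monomorphism $Y^1\to UW$. The kernel of the composite $UV\to UW$ maps onto $\ker d^0$, and it is a quotient of some $UV'$ by Proposition~\ref{prop-exact}. So $X$ is a quotient of $UV'$, and $T$ is conservative by Lemma~\ref{lem-cons}.

Let us prove Part (b). Replace $\pp_*$ and $\pp$ by their full subcategories on the objects $(w,0)$ with all labels in $\{0,1\}$. These are closed under tensor products and duals. Every point now has weight $0$ or $1$, each ordinary block has exactly one point of weight $1$, and the marked block has none. Consequently the intermediate objects in the factorization of a diagram and in Lemma~\ref{lem-tens} lie in these subcategories. So does the word $w\cdot1$ occurring in the left adjoint. The construction therefore applies unchanged. It gives a Hopf monad with the same descriptions of $P$, $A$, $m$ and $e$.

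The object $\Lambda$ is the kernel of the transpose $\kappa\co B\to B\otimes\ldual{UJ}$ of $m-\id\otimes\chi\co B\otimes UJ\to B$. The space $W_t(B)$ is now zero except in two cases. For $t=\un$, it is spanned by $u$. The component of $\kappa u$ in $UJ\otimes\ldual{UJ}$ is the coevaluation, which is an up diagram. For $t=UJ$, it is spanned by the inclusion of $UJ$. Its composite with $\kappa$ is the difference of two distinct up diagrams, one having empty marked block and the other not.

Thus $W_t(\kappa)$ is injective for all $t$. The functors $\Hom(\Delta_i,?)$ are left exact on the heart, so they all vanish on $\Lambda$. Hence $\Lambda$ lies in $\kb_*^{\geq1}$, and $\Lambda=0$. We conclude that $I_l(\un)=\rdual{\Lambda}=0$, which ends the proof of Theorem~\ref{thm-exa}.

\end{document}
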